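\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{sketch}{Sketch of the proof}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}

\title[Iitaka fibrations and inseparable quotients]
{Iitaka fibrations and inseparable quotients in characteristic $p>0$}
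\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the effective log Iitaka fibration conjecture fails in every positive characteristic, by realizing each purely inseparable quotient of an lc pair as the base of an lc-trivial fibration. We also construct varieties of Fano type fibered over any purely inseparable quotient of a Fano variety, and klt Fano varieties of fixed dimension with arbitrarily large $h^2(\cO)$.
\end{abstract}
\maketitle

\section{Introduction}

The effective log Iitaka fibration conjecture concerns projective lc pairs $(X,\Delta)$ of a given dimension, with coefficients in a given DCC set and $\kappa(K_X+\Delta)\geq 0$. It predicts that one linear system $|\lfloor m(K_X+\Delta)\rfloor|$, with $m$ independent of the pair, defines the Iitaka fibration; see \cite{HM06, TX09} and \cite[Conjecture 1.2]{CHL23}. In characteristic 0 this holds if $K_X+\Delta$ is big by \cite[Theorem 1.3]{HMX14}, and in dimension at most 3 by \cite[Corollary 1.5]{CHL23}. The recent preprint \cite{OAI26} treats finite sets of rational coefficients in dimension at least 5.

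The usual approach, as in \cite{BZ16}, moves the problem to the base of the fibration by the canonical bundle formula. That formula is false in positive characteristic. For fibrations of relative dimension one, Witaszek found a substitute that involves the canonical class of a purely inseparable cover of the base \cite[Theorem 1]{Wit21}.

We prove in Theorem~\ref{main.thm} that, once larger fibers are allowed, \emph{every} purely inseparable cover with lc singularities occurs in such a formula, and the canonical class of the base drops out completely. In Section~\ref{iitaka.sec} we deduce that the conjecture fails in every characteristic $p>0$. Section~\ref{fano.sec} contains the results on Fano varieties.

We work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{defn}\label{iitaka.defn}
Let $D$ be a Weil divisor on a normal projective variety $X$. Let $k(X,mD)\subset k(X)$ be the subfield generated over $k$ by the ratios of nonzero sections of $\cO_X(mD)$. It is independent of $m$ for $m$ sufficiently divisible. We say that $|mD|$ \emph{defines the Iitaka fibration} if $|mD|\neq\emptyset$ and $k(X,mD)$ equals this stable field.
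\end{defn}

Our main technical result is the following.

\begin{thm}\label{main.thm}
Let $(Z,\Delta)$ be a projective lc pair and $\rho\colon Z\to B$ a finite, purely inseparable morphism of degree $>1$ onto a normal variety. Then there is a commutative diagram of normal projective varieties
\[
\begin{CD}
T @>\pi>> X\\
@VgVV @VVfV\\
Z @>\rho>> B
\end{CD}
\]
and a $\Q$-Cartier, $f$-ample prime divisor $S\subset X$ with the following properties.
\begin{enumerate}
\item $g$ is a $\PP^N$-bundle with $N\leq\deg\rho-1$, and $N=p-1$ if $\deg\rho=p$.
\item $\pi$ is finite and birational to $\rho\times\mathrm{id}\colon Z\times\PP^N\to B\times\PP^N$, and $f_*\cO_X=\cO_B$.
\item $\pi^*(K_X+S)\sim g^*K_Z$.
\item $(X,S+\Delta_X)$ is lc, where $\Delta_X\geq 0$ is defined by $\pi^*\Delta_X=g^*\Delta$.
\item If $(Z,\Delta)$ is klt, then $(X,S+\Delta_X)$ is klt outside $S$.
\end{enumerate}
\end{thm}

A fixed variety $Z$ of dimension at least 2 has arbitrarily complicated quotients $B$ of degree $p$. By (3), the size of $K_X+S$ does not depend on which one we choose. This leads to the counterexamples.

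\begin{thm}\label{iitaka.thm}
For all integers $n\geq p+1$ and $m_0\geq 1$ there is a projective lc pair $(X,S)$ of dimension $n$, where $S$ is a prime divisor, such that
\begin{enumerate}
\item $p(K_X+S)$ is Cartier and base point free, of Iitaka dimension $n-p+1$, and
\item $|m(K_X+S)|$ does not define the Iitaka fibration for any $m\leq m_0$.
\end{enumerate}
If $p=2$, there are also smooth projective threefolds with a reduced snc boundary and log Kodaira dimension 2 that satisfy (2).
\end{thm}

\begin{rem}
In these examples the Cartier index is bounded, and the log pluricanonical systems are not empty. What fails is the separability of the maps they define. The pairs are not klt and their dimension grows with $p$. We do not settle the conjecture for klt pairs or for varieties without boundary, nor when $p$ is large compared with the dimension.
\end{rem}

The earlier examples closest to Theorem~\ref{main.thm} are ruled surfaces with an inseparable boundary curve in characteristics 2 and 3; see \cite[Example 3.5]{Wit21}, \cite{Tan20} and \cite[Example 4.1]{CEKZ21}. For $\deg\rho=p$, our $X$ is a quotient of $T$ by a diagonal vector field. The device of improving a wild quotient by acting diagonally on extra fiber variables is used in \cite[Section 5.3]{BK}, for actions of $\mathbb{Z}/p$.

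\begin{sketch}
Put $K=k(B)$ and $L=k(Z)$. We choose $a_1,\dots,a_N\in L$ and a $K$-linear map $\lambda_0\colon L\to K$ that equals 1 on $a_1\cdots a_N$ and vanishes on all partial products. The function field of $X$ is $K(w_1,\dots,w_N)$. On $T$ we use the inverses of $u_j=w_j+a_j$, suitably rescaled, as fiber coordinates.

The map $\lambda(\phi)=\lambda_0(u_1\cdots u_N\phi)$ is a retraction of $k(T)$ onto $k(X)$. By duality, it turns the toric boundary of $T$ into a divisor on $X$. Since $\lambda(1)=1$, log discrepancies can only increase in this process (Lemma~\ref{discrep.lem}). The work is to show that the divisor on $X$ is effective, and in fact equal to $S$. This is done in Propositions~\ref{horiz.prop} and~\ref{vert.prop}, using that $\lambda_0$ is a differential operator of order $N$.
\end{sketch}

\section{Preliminaries}

We follow \cite{KM98, Kol13} for the singularities of pairs. These are defined using all divisors over a variety, so no resolution of singularities is needed. A \emph{sub-pair} is a pair whose boundary is allowed to have negative coefficients. If $v=c\cdot\ord_G$ is a divisorial valuation, we write
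\[
A_{T,\Gamma}(v):=c\bigl(1+a(G,T,\Gamma)\bigr)
\]
for its log discrepancy with respect to a sub-pair $(T,\Gamma)$.

\subsection{Purely inseparable quotients}\label{quot.subsec}

Let $T$ be a normal variety and $F\subset k(T)$ a subfield that contains $k(T)^q$ for some power $q$ of $p$. The ringed space $X:=(|T|,\cO_T\cap F)$ is a normal variety with function field $F$, and $\pi\colon T\to X$ is finite and purely inseparable. All finite, purely inseparable morphisms between normal varieties arise in this way.

For a prime divisor $G\subset T$ we write $\pi^*\pi(G)=e_G\cdot G$. Every $\Q$-divisor on $T$ is $\pi^*D$ for a unique $\Q$-divisor $D$ on $X$. If $\pi^*D=\dv(\phi)$ on an open set, then $qD=\dv(\phi^q)$ on the same set. Thus $D$ is $\Q$-Cartier, or $\Q$-linearly trivial, if and only if $\pi^*D$ is. If $T$ is projective, the same holds for ampleness, and $X$ is projective.

\subsection{Discrepancies and linear functionals}

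Keep the above notation and let $\lambda\colon k(T)\to k(X)$ be a nonzero $k(X)$-linear map. It is a rational section of the rank one reflexive $\cO_T$-module
\[
\mathcal{H}om_X(\pi_*\cO_T,\cO_X)\simeq\cO_T(K_T-\pi^*K_X).
\]
As in \cite{ST14}, its divisor $R_\lambda\sim K_T-\pi^*K_X$ plays the role of a ramification divisor. For a divisorial valuation $v$ of $k(T)$ set
\[
v(\lambda):=\inf_{\phi\neq 0}\bigl(v(\lambda(\phi))-v(\phi)\bigr).
\]
Replacing $\lambda$ by $\phi\mapsto\lambda(\psi\phi)$ adds $v(\psi)$ to $v(\lambda)$.

The next lemma is a version, valid in any degree, of the discrepancy formula for quotients by foliations; compare \cite{RS76, Pos23}.

\begin{lem}\label{discrep.lem}
With the above notation the following hold.
\begin{enumerate}
\item $\coeff_GR_\lambda=\ord_G(\lambda)+e_G-1$ for every prime divisor $G\subset T$.
\item Let $(T,\Gamma)$ be a sub-pair and define $\Theta$ by $\pi^*\Theta=\Gamma+R_\lambda$. Then $(X,\Theta)$ is a sub-pair and, for every divisorial valuation $v$ over $T$,
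\[
A_{X,\Theta}\bigl(v|_{k(X)}\bigr)=A_{T,\Gamma}(v)-v(\lambda).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=\ord_G$, $e=e_G$ and $d=\coeff_GR_\lambda$. Then $d$ is the largest integer such that $v(\phi)\geq -d$ implies $v(\lambda(\phi))\geq 0$. Any $\phi\neq 0$ can be multiplied by an element of $k(X)$ to achieve $-d\leq v(\phi)\leq e-d-1$. Hence $v(\lambda)\geq d+1-e$. By the maximality of $d$, there is a $\phi$ with $v(\phi)=-d-1$ and $v(\lambda(\phi))<0$. Since $v(\lambda(\phi))$ is divisible by $e$, we get $v(\lambda)\leq d+1-e$. This proves (1).

We have $\pi^*(K_X+\Theta)\sim_{\Q}K_T+\Gamma$, so $K_X+\Theta$ is $\Q$-Cartier. Let $h\colon X'\to X$ be a normal, proper birational model on which the center of $v|_{k(X)}$ is a divisor. Let $\pi'\colon T'\to X'$ be its normalization in $k(T)$. We may assume that $v=\ord_G$ for a divisor $G\subset T'$.

Let $\Gamma'$ be the crepant pull-back of $\Gamma$ to $T'$, and let $R'_\lambda$ be the divisor of $\lambda$ on $T'$. Define $\Theta'$ by $\pi'^*\Theta'=\Gamma'+R'_\lambda$. Then $h_*\Theta'=\Theta$ and $K_{X'}+\Theta'\sim_{\Q}h^*(K_X+\Theta)$. So $\Theta'$ is the crepant pull-back of $\Theta$ by the negativity lemma. Applying (1) to $\pi'$ gives
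\[
e_G\bigl(1-\coeff_{\pi'(G)}\Theta'\bigr)=1-\coeff_G\Gamma'-v(\lambda),
\]
which is (2).
\end{proof}

\subsection{Split projective bundles}\label{bundle.subsec}

Let $Z$ be a normal projective variety with function field $L$. Let $M_1,\dots,M_N$ be Cartier divisors on $Z$ and $u_1,\dots,u_N$ indeterminates. Over an open set $U$ where $M_j=\dv(s_j)$, take $U\times\PP^N$ with affine fiber coordinates
\[
y_j:=s_j/u_j.
\]
These glue to a $\PP^N$-bundle $g\colon T\to Z$ with function field $L(u_1,\dots,u_N)$. Let $E$ be the hyperplane at infinity, $H_j$ the closure of $(y_j=0)$, and $\Sigma:=E+\sum H_j$. Then $K_T+\Sigma\sim g^*K_Z$.

The valuations of $E$, of the $H_j$, and of the divisors $g^{-1}(G_0)$ for $G_0\subset Z$ prime, are all monomial. That is,
\[
v\Bigl(\sum c_\alpha u^\alpha\Bigr)=\min_\alpha\Bigl(v(c_\alpha)+\sum_j\alpha_jv(u_j)\Bigr)
\qquad\text{for } c_\alpha\in L.
\]
For $E$ the valuation is trivial on $L$, and $v(u_j)=1$ for all $j$. For $H_j$ it is minus the degree in $u_j$. For $g^{-1}(G_0)$ it extends $\ord_{G_0}$, and $v(u_j)=\coeff_{G_0}M_j$.

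\begin{lem}\label{bundle.lem}
If $(Z,\Delta)$ is lc, then so is $(T,\Sigma+g^*\Delta)$. If $(Z,\Delta)$ is klt and $v$ is a divisorial valuation that is nontrivial on $L$, then $A_{T,\Sigma+g^*\Delta}(v)>0$.
\end{lem}

\begin{proof}
The restriction of a divisorial valuation $v$ to $L$ is trivial or divisorial. After a crepant birational base change we may thus assume that the center of $v$ dominates either $Z$ or a prime divisor $G_0\subset Z$. Near the generic point of the center, the sub-pair is then snc with coefficients $\leq 1$. In the klt case the coefficient of $g^{-1}(G_0)$ is less than 1. Both claims follow from the standard inequality $A(v)\geq\sum(1-d_i)v(D_i)$ for an snc divisor $\sum d_iD_i$.
\end{proof}

\subsection{Generators of purely inseparable extensions}

The generators in the next lemma go back to Pickert \cite{Pic49}; see also \cite{Ras71}. We include the short proof.

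\begin{lem}\label{gens.lem}
Let $L/K$ be a finite, purely inseparable field extension. There are $b_1,\dots,b_r\in L$ and powers $q_1\geq\dots\geq q_r>1$ of $p$ such that
\begin{enumerate}
\item the monomials $b^m$ with $0\leq m_i<q_i$ form a $K$-basis of $L$, and
\item $b_i^{q_i}\in K[b_1^{q_i},\dots,b_{i-1}^{q_i}]$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $L_j:=K\cdot L^{p^j}$. Then $L_j^p\subset L_{j+1}$, and $L_j=K$ for $j\gg 0$. By descending induction we construct subsets $I_{j+1}\subset I_j\subset L$ such that the elements $b^{p^j}$, for $b\in I_j$, form a $p$-basis of $L_j/L_{j+1}$.

Suppose that $I_{j+1}$ is given. The elements $b^{p^j}$ with $b\in I_{j+1}$ are $p$-independent over $L_{j+1}$. Indeed, the $p$-th power of a relation among them would be a relation among the $b^{p^{j+1}}$ over $L_{j+2}$. As $L_j$ is generated over $L_{j+1}$ by $p^j$-th powers, we can complete them to a $p$-basis of the required form.

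Write $I_0=\{b_1,\dots,b_r\}$. Set $q_i:=p^{j+1}$, where $j$ is maximal with $b_i\in I_j$, and order the $b_i$ so that the $q_i$ decrease. Multiplying the bases of the extensions $L_j/L_{j+1}$ gives (1). It also shows that $L_j=K[b_l^{p^j}: q_l>p^j]$. Taking $p^j=q_i$ gives (2).
\end{proof}

View $L\otimes_KL$ as an $L$-algebra through the first factor. Set
\[
\epsilon_i:=1\otimes b_i-b_i\otimes 1\qquad\text{and}\qquad m^0:=(q_1-1,\dots,q_r-1).
\]
The $\epsilon_i$ are nilpotent, and they generate the kernel of the multiplication map $L\otimes_KL\to L$.

\begin{lem}\label{socle.lem}
Let $\nu_1>\dots>\nu_r>0$ be real numbers. If $m\neq m^0$ and $\nu\cdot m\geq\nu\cdot m^0$, then $\epsilon^m=0$. In particular, $\epsilon^m=0$ whenever $|m|>|m^0|$.
\end{lem}

\begin{proof}
Only finitely many monomials $\epsilon^m$ are nonzero. If the first claim fails, choose a counterexample with $\nu\cdot m$ maximal. Then $m_i\geq q_i$ for some $i$.

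By Lemma~\ref{gens.lem}(2), $\epsilon_i^{q_i}$ is an $L$-linear combination of nonconstant monomials in $\epsilon_1^{q_i},\dots,\epsilon_{i-1}^{q_i}$. Each of these has $\nu$-weight greater than $q_i\nu_i$. So $\epsilon^m$ is a combination of monomials of weight greater than $\nu\cdot m$. They all vanish by maximality, a contradiction. For the last claim, take $\nu$ close to $(1,\dots,1)$.
\end{proof}

\section{Consequences for Iitaka fibrations}\label{iitaka.sec}

We first explain how Theorem~\ref{main.thm} gives the counterexamples. What we need is a quotient of $Z$ with few rational functions of low degree.

\begin{lem}\label{field.lem}
Let $Z$ be a variety of dimension $d\geq 2$, let $L=k(Z)$, and let $V\subset L$ be a finite dimensional $k$-subspace. Then there are fields $L^p\subset K'\subsetneq K\subset L$ with $[L:K]=p$ and the following property. If a ratio of two nonzero elements of $V$ lies in $K$, then it lies in $K'$.
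\end{lem}

\begin{proof}
Let $z_1,\dots,z_d$ be a separating transcendence basis, with dual derivations $\partial_1,\dots,\partial_d$. Let $W\subset L$ be the $k$-span of the elements
\[
\sigma'\partial_i\sigma-\sigma\partial_i\sigma'\qquad\text{for }\sigma,\sigma'\in V\text{ and }i=1,2.
\]
It is finite dimensional, so a fixed divisorial valuation of $L$ takes only finitely many values on $W\setminus\{0\}$. Hence there is an $h\in L^*$ such that $h^p$ is not a ratio of two elements of $W$.

Set $\partial:=\partial_1+h^p\partial_2$. The derivation $\partial^p$ kills all the $z_i$, so it is zero. Since $\partial z_1=1$, the field $K:=\ker\partial$ has index $p$ in $L$. Put $K':=\ker\partial_1\cap\ker\partial_2$. Then $z_2-h^pz_1$ lies in $K$ but not in $K'$.

Finally, if $\sigma/\sigma'\in K$, then
\[
(\sigma'\partial_1\sigma-\sigma\partial_1\sigma')+h^p(\sigma'\partial_2\sigma-\sigma\partial_2\sigma')=0.
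\]
By the choice of $h$ both brackets vanish, so $\sigma/\sigma'\in K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iitaka.thm}]
Set $d:=n-p+1\geq 2$. Let $Z\subset\PP^{d+1}$ be a smooth hypersurface of degree $d+3$, so that $K_Z$ is very ample. Fix a canonical divisor, and apply Lemma~\ref{field.lem} to
\[
V:=\sum_{m=1}^{m_0}H^0\bigl(Z,\cO_Z(mK_Z)\bigr)\subset L.
\]
Let $\rho\colon Z\to B$ be the quotient with function field $K$. Theorem~\ref{main.thm}, applied with $\Delta=0$, gives an lc pair $(X,S)$ of dimension $n$. It also gives a rational function $\psi$ on $T$ with
\[
\pi^*(K_X+S)=g^*K_Z+\dv(\psi).
\]
By Theorem~\ref{main.thm}(2) we have $k(T)^p\subset k(X)$ and $k(X)\cap L=K$.

Let $G\in|K_Z|$. By Section~\ref{quot.subsec}, $p\cdot g^*G$ is the pull-back of a Cartier divisor in $|p(K_X+S)|$. These divisors have no common point. Moreover $K_X+S\sim_{\Q}f^*D$, where $D$ is the ample $\Q$-divisor with $\rho^*D=K_Z$. This proves (1). Since $f_*\cO_X=\cO_B$, it also shows that the stable field in Definition~\ref{iitaka.defn} is $K$.

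Now let $m\leq m_0$, and let $\sigma,\sigma'\in k(X)$ be nonzero sections of $m(K_X+S)$. Then $\sigma\psi^m$ and $\sigma'\psi^m$ lie in
\[
H^0\bigl(T,\cO_T(mg^*K_Z)\bigr)=H^0\bigl(Z,\cO_Z(mK_Z)\bigr)\subset V.
\]
Their ratio $\sigma/\sigma'$ lies in $k(X)\cap L=K$, hence in $K'$. Thus
\[
k\bigl(X,m(K_X+S)\bigr)\subset K'\subsetneq K,
\]
which proves (2).

If $p=2$ and $n=3$, take a projective log resolution $X'\to X$, which exists by \cite{CP08, CP09}. Let $S'$ be the sum of the birational transform of $S$ and all exceptional divisors. Since $(X,S)$ is lc, the divisors $m(K_{X'}+S')$ and $m(K_X+S)$ have the same sections for every $m\geq 1$. This gives the last assertion.
\end{proof}

\section{Fibrations over inseparable quotients}\label{main.sec}

In this section we prove Theorem~\ref{main.thm}.

\begin{say}[The construction]\label{constr.say}
Set $K:=k(B)$ and $L:=k(Z)$, and choose $b_i$ and $q_i$ as in Lemma~\ref{gens.lem}. Put $N:=\sum(q_i-1)$. Let $a_1,\dots,a_N$ be the list in which each $b_i$ is repeated $q_i-1$ times, and write $a_j=b_{i(j)}$. Let $\lambda_0\colon L\to K$ be the coefficient of $b^{m^0}=a_1\cdots a_N$ in the monomial basis.

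Take indeterminates $w_1,\dots,w_N$ and set
\[
F:=K(w_1,\dots,w_N),\qquad u_j:=w_j+a_j.
\]
Then $L(u_1,\dots,u_N)=L\otimes_KF$. Let $\lambda_1\colon L\otimes_KF\to F$ be the $F$-linear extension of $\lambda_0$, and define
\[
\lambda(\phi):=\lambda_1(u_1\cdots u_N\,\phi).
\]
The product of the $a_j$ over a proper subset of the indices is a basis monomial different from $b^{m^0}$. Hence
\begin{equation}\label{split.eq}
\lambda(1)=1.\tag{\ref{constr.say}.1}
\end{equation}

Choose an effective Cartier divisor $M$ on $Z$ whose support contains the poles of the $b_i$ and the support of $R_{\lambda_0}$. Fix integers $\nu_1>\dots>\nu_r>0$ and an integer $\ell\gg 0$, and set
\[
M_j:=\ell\,\nu_{i(j)}M.
\]
Let $g\colon T\to Z$ be the bundle of Section~\ref{bundle.subsec} given by the $M_j$ and the $u_j$. Let $\pi\colon T\to X$ be the quotient with function field $F$, and put $S:=\pi(E)$.
\end{say}

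\begin{proof}[Proof of Theorem~\ref{main.thm}]
Property (1) holds because $\deg\rho=\prod q_i$. We have
\[
g_*\cO_T\cap F=\cO_Z\cap F=\cO_Z\cap K=\cO_B.
\]
So $g$ descends to a morphism $f\colon X\to B$ that satisfies (2). Since $E$ is Cartier and $g$-ample, $S$ is $\Q$-Cartier and $f$-ample.

We claim that
\begin{equation}\label{ram.eq}
\Sigma+R_\lambda=\pi^*S.\tag{\ref{constr.say}.2}
\end{equation}
Set $U:=Z\setminus\supp M$. The $a_j$ are regular on $U$. So $g^{-1}(U)\setminus\Sigma$ is the open subset $(u_1\cdots u_N\neq 0)$ of $U\times\Aff^N$, where $\Aff^N$ has coordinates $w_j$. On this set $\pi$ is the restriction of $\rho\times\mathrm{id}$. By flat base change, $R_{\lambda_1}$ is there the pull-back of $R_{\lambda_0}|_U=0$. As the $u_j$ are units, both sides of \eqref{ram.eq} vanish on this set.

The remaining prime divisors are the components of $\Sigma$ and the divisors over $\supp M$. We check \eqref{ram.eq} along them in Propositions~\ref{horiz.prop} and~\ref{vert.prop} below.

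Now (3) follows, since
\[
\pi^*(K_X+S)\sim K_T-R_\lambda+\pi^*S=K_T+\Sigma\sim g^*K_Z.
\]
Apply Lemma~\ref{discrep.lem} with $\Gamma:=\Sigma+g^*\Delta$. By \eqref{ram.eq} the resulting divisor $\Theta$ is $S+\Delta_X$. Thus
\begin{equation}\label{disc.eq}
A_{X,S+\Delta_X}(v|_F)=A_{T,\Sigma+g^*\Delta}(v)-v(\lambda)\tag{\ref{constr.say}.3}
\end{equation}
for every divisorial valuation $v$ of $k(T)$. Every divisorial valuation of $F$ is of the form $v|_F$. The first term on the right is nonnegative by Lemma~\ref{bundle.lem}, and $v(\lambda)\leq 0$ by \eqref{split.eq}. This proves (4).

For (5), assume that $(Z,\Delta)$ is klt and that the center of $v$ is not contained in $E$. If $v$ is nontrivial on $L$, then \eqref{disc.eq} is positive by Lemma~\ref{bundle.lem}.

If $v$ is trivial on $L$, then $\lambda_1(b^{m^0})=1$ shows that $v(\lambda_1)\leq 0$. Therefore
\[
v(\lambda)\leq\sum v(u_j)=-\sum v(H_j),
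\]
and \eqref{disc.eq} is at least $A_{T,E+g^*\Delta}(v)$. This is positive, since the generic point of the center is a smooth point of $T$ outside $\supp(E+g^*\Delta)$.
\end{proof}

The two remaining checks rest on the following Taylor formula. For $\beta\in\mathbb{N}^N$ put $\wt(\beta):=\sum\nu_{i(j)}\beta_j$, and write $\mathbf{1}:=(1,\dots,1)$.

\begin{lem}\label{taylor.lem}
There are $K$-linear maps $\Lambda_\beta\colon L\to L$, for $\beta\in\mathbb{N}^N$, such that
\[
\lambda(cu^\alpha)=\sum_{\beta\leq\alpha+\mathbf{1}}\binom{\alpha+\mathbf{1}}{\beta}\Lambda_\beta(c)\,u^{\alpha+\mathbf{1}-\beta}
\]
for all $c\in L$ and $\alpha\in\mathbb{N}^N$. They satisfy the following.
\begin{enumerate}
\item $\Lambda_\beta=0$ if $|\beta|>N$.
\item If $\wt(\beta)\geq\wt(\mathbf{1})$, then $\Lambda_\beta$ is either zero or the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\eta_j:=\epsilon_{i(j)}\in L\otimes_KL$ and
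\[
\Lambda_\beta(c):=(\mathrm{id}\otimes\lambda_0)\bigl(\eta^\beta\cdot(1\otimes c)\bigr).
\]
The map $\mathrm{id}\otimes\lambda_0\colon(L\otimes_KL)[w]\to L[w]$ is $L[w]$-linear. It sends
\[
(1\otimes c)\prod_j(w_j+1\otimes a_j)^{\alpha_j+1}
\]
to $\lambda(cu^\alpha)$. Since $w_j+1\otimes a_j=u_j+\eta_j$, the binomial theorem gives the formula.

We have $\eta^\beta=\epsilon^m$, where $m_i=\sum_{i(j)=i}\beta_j$. Here $|m|=|\beta|$ and $\nu\cdot m=\wt(\beta)$, while $|m^0|=N$ and $\nu\cdot m^0=\wt(\mathbf{1})$. So Lemma~\ref{socle.lem} gives (1). It also gives $\Lambda_\beta=0$ in (2), unless $m=m^0$.

If $m=m^0$, then $\eta^\beta$ is killed by all the $\epsilon_i$, hence by $1\otimes c-c\otimes 1$. Therefore $\Lambda_\beta(c)=c\cdot(\mathrm{id}\otimes\lambda_0)(\epsilon^{m^0})$. In the expansion of $\epsilon^{m^0}$, only the term $1\otimes b^{m^0}$ has nonzero image. Thus $\Lambda_\beta(c)=c$.
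\end{proof}

Every element of $k(T)$ is a polynomial in $L[u]=L[w]$ divided by an element of $F$. So $v(\lambda)$ can be computed on $L[u]$. If $v$ is monomial, a lower bound for $v(\lambda)$ can be checked on the elements $cu^\alpha$.

\begin{prop}\label{horiz.prop}
Equation \eqref{ram.eq} holds along $E$ and along each $H_j$.
\end{prop}

\begin{proof}
By Lemma~\ref{taylor.lem}(1), every monomial in $\lambda(cu^\alpha)$ has degree at least $|\alpha|$. Together with \eqref{split.eq}, this gives $\ord_E(\lambda)=0$. By Lemma~\ref{discrep.lem}(1), the coefficient of $E$ in $\Sigma+R_\lambda$ is $1+(e_E-1)=e_E$. This is also its coefficient in $\pi^*S$.

The valuation $\ord_{H_j}$ is minus the degree in $u_j$, which equals the degree in $w_j$. As $w_j\in F$, we get $e_{H_j}=1$. The map $\lambda_1$ does not raise the degree in $w_j$, and $\lambda_1(b^{m^0})=1$. Hence $\ord_{H_j}(\lambda_1)=0$ and $\ord_{H_j}(\lambda)=-1$. So the coefficient of $H_j$ in $\Sigma+R_\lambda$ is zero.
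\end{proof}

\begin{prop}\label{vert.prop}
Let $G_0$ be a component of $\supp M$ and $G:=g^{-1}(G_0)$. If $\ell\gg 0$, then $\coeff_GR_\lambda=0$. Thus \eqref{ram.eq} holds along $G$.
\end{prop}

\begin{proof}
Write $v=\ord_G$ and $\mu=\coeff_{G_0}M\geq 1$. Then $v(u^\alpha)=\ell\mu\wt(\alpha)$, and $v|_L=\ord_{G_0}$ is independent of $\ell$. By Lemma~\ref{discrep.lem}(1) it is enough to show that $v(\lambda)=0$ and $e_G=1$.

The ring $\cO_{Z,G_0}$ is a finite module over $\cO_{B,\rho(G_0)}$. The maps $\Lambda_\beta$ are $K$-linear, and only finitely many are nonzero. So there is a constant $C$, independent of $\ell$, with
\[
v(\Lambda_\beta(c))\geq v(c)-C\qquad\text{for all }\beta\text{ and all }c\in L.
\]
Take $\ell\geq C$ and consider a term $\Lambda_\beta(c)u^{\alpha+\mathbf{1}-\beta}$ in Lemma~\ref{taylor.lem}. If $\wt(\beta)<\wt(\mathbf{1})$, its valuation is at least
\[
v(c)-C+v(u^\alpha)+\ell\mu\geq v(cu^\alpha).
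\]
If $\wt(\beta)>\wt(\mathbf{1})$, the term vanishes, since then $\eta^\beta=0$ by Lemma~\ref{socle.lem}. If the two weights are equal, then by Lemma~\ref{taylor.lem}(2) the term either vanishes or has valuation $v(cu^\alpha)$. Thus $v(\lambda)\geq 0$, and equality holds by \eqref{split.eq}.

Next write a uniformizer of $\cO_{Z,G_0}$ as $P(a_1,\dots,a_N)$, where $P$ is a polynomial with coefficients in $K$. The element
\[
P(-w_1,\dots,-w_N)=P(a_1-u_1,\dots,a_N-u_N)
\]
lies in $F$. As a polynomial in the $u_j$, its constant term has valuation 1. For $\ell\gg 0$ all other terms have larger valuation. So $F$ contains an element of valuation 1, that is, $e_G=1$.
\end{proof}

Since $M$ has finitely many components, one value of $\ell$ works for all of them. This completes the proof of Theorem~\ref{main.thm}.

\section{Applications to Fano varieties}\label{fano.sec}

\subsection{Images of varieties of Fano type}

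A normal projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample. In characteristic 0, the base of a fibration from such a variety is again of Fano type \cite[Lemma 2.8]{PS09}. In positive characteristic the base need not even be klt or lc, by \cite{Tan20} and \cite[Section 5.3]{BK}. We show that every purely inseparable quotient occurs.

\begin{cor}\label{fano.cor}
Let $Z$ be of Fano type and $\rho\colon Z\to B$ a finite, purely inseparable morphism onto a normal variety. Then there is a variety $X$ of Fano type, birational to $B\times\PP^N$ with $N\leq\deg\rho-1$, and a morphism $f\colon X\to B$ with $f_*\cO_X=\cO_B$.
\end{cor}

\begin{proof}
We may assume that $\deg\rho>1$. Apply Theorem~\ref{main.thm} to a klt pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample. By (4) and (5), the pair $\bigl(X,(1-t)S+\Delta_X\bigr)$ is klt for rational $0<t\leq 1$. By (3),
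\[
-\pi^*\bigl(K_X+(1-t)S+\Delta_X\bigr)\sim_{\Q}-g^*(K_Z+\Delta)+t\,\pi^*S.
\]
This is ample for small $t$, because $\pi^*S$ is $g$-ample.
\end{proof}

\begin{exmp}
Let $B=\bigl(z^p=\phi(x_0,x_1,x_2)\bigr)\subset\PP(1,1,1,d)$, where $\phi$ is a general form of degree $pd$. This Zariski surface has only $A_{p-1}$ singularities and is a quotient of $\PP^2$ of degree $p$. Its canonical sheaf is $\cO_B\bigl((p-1)d-3\bigr)$. Thus varieties of Fano type of dimension $p+1$ can be fibered over canonical surfaces of general type with arbitrarily large $K_B^2$.
\end{exmp}

\subsection{Fano varieties with large cohomology}

Smooth Fano varieties can have $H^1(\cO)\neq 0$, as Waldron and Witaszek showed in \cite{WW26}. We prove that for klt Fano varieties the cohomology of the structure sheaf is not bounded in terms of the dimension and $p$. The derivation below is a weighted variant of the one in \cite{WW26}, and we compute cohomology with the same kind of complex. For the singularities of quotients by additive derivations see also \cite{Pos25}.

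\begin{say}\label{weighted.say}
Fix $s\geq 1$ and put $e:=ps+1$. Consider the graded ring
\[
A:=k[x_0,x_1,x_2,y_1,\dots,y_{p-1}],\qquad\deg x_i=1,\quad\deg y_j=e,
\]
and its derivation of degree $e$
\[
\delta:=\sum_ix_i^{e+1}\frac{\partial}{\partial x_i}+\sum_jy_j^2\frac{\partial}{\partial y_j}.
\]
Since $e\equiv 1 \bmod p$, we have $\delta^p=0$. Set $R:=\ker\delta$ and $Y:=\proj R$. Let
\[
\pi\colon P:=\proj A=\PP(1,1,1,e,\dots,e)\to Y
\]
be the quotient map.

Let $w$ be one of the $x_i^e$ or $y_j$. Then $\delta w=w^2$, so $\tau:=-1/w$ satisfies $\delta\tau=1$. Hence
\begin{equation}\label{slice.eq}
A_w=\bigoplus_{i=0}^{p-1}R_{w^p}\,\tau^i,\qquad\text{and $\delta$ acts as }\partial/\partial\tau.\tag{\ref{weighted.say}.1}
\end{equation}
The open sets $(w\neq 0)$ cover $P$.
\end{say}

\begin{thm}\label{cohom.thm}
The variety $Y$ is a $\Q$-factorial Fano variety of dimension $p+1$ and Picard number one. Its singularities are strongly $F$-regular, hence klt, and
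\[
h^2(Y,\cO_Y)\geq\tbinom{s+1}{2}.
\]
If $p=2$, then $Y$ is a threefold with $\chi(Y,\cO_Y)=1+\binom{s+1}{2}$.
\end{thm}

\begin{proof}
By Section~\ref{quot.subsec}, $Y$ is $\Q$-factorial of Picard number one, as $P$ is.

On $(w\neq 0)$ the derivation $D_w:=w^{-1}\delta$ acts on $\cO_P$ with kernel $\cO_Y$. By Hochschild's formula, $D_w^p$ is a multiple of $D_w$. If $w'\neq w$ is another one of the $x_i^e$ or $y_j$, then $\phi:=(w-w')/w'$ satisfies $D_w\phi=\phi$. Hence $D_w^p=D_w$, and $1-D_w^{p-1}$ is a retraction of $\cO_P$ onto $\cO_Y$. Thus $Y$ is locally a direct summand of a toric variety. It is therefore strongly $F$-regular, and klt by \cite{HW02}.

For $i=1,2$ the derivation $D:=x_0^{-e}\delta$ sends $x_i/x_0$ to $(x_i/x_0)^{e+1}-x_i/x_0$. So it has no divisorial zeros on $(x_0\neq 0)$. The same argument applies on the charts $(x_1\neq 0)$ and $(x_2\neq 0)$, and the complement of the three charts has codimension 3. So the divisor of $D$ is $-e\cdot(x_0=0)$. The formula of Rudakov and Shafarevich \cite{RS76} states that $\pi^*K_Y\sim K_P-(p-1)\dv(D)$. The right side has degree
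\[
-3-(p-1)e+(p-1)e=-3,
\]
so $-K_Y$ is ample.

By \eqref{slice.eq}, the sheaf $\cO_Y$ has the resolution
\[
\pi_*\cO_P\xrightarrow{\ \delta\ }\pi_*\cO_P(e)\xrightarrow{\delta^{p-1}}\pi_*\cO_P(pe)\xrightarrow{\ \delta\ }\pi_*\cO_P(pe+e)\xrightarrow{\delta^{p-1}}\cdots.
\]
Its terms have no higher cohomology. Hence
\[
H^2(Y,\cO_Y)=\ker\bigl(\delta\colon A_{pe}\to A_{pe+e}\bigr)\big/\delta^{p-1}(A_e).
\]
Consider the $\binom{s+1}{2}$ monomials $x^{pa}$ with
\[
a_0+a_1+a_2=e,\qquad a_1,a_2\leq s,\qquad a_1+a_2\geq s+1.
\]
They lie in $\ker\delta$. Their exponents satisfy $pa_1,pa_2<e$ and $pa_0<(p-1)e$. On the other hand, a monomial that occurs in an element of $\delta^{p-1}(A_e)$ is either $y_j^p$, or $x^c$ with $\sum\lfloor c_i/e\rfloor\geq p-1$. So none of the $x^{pa}$ occurs, and they are linearly independent in $H^2(Y,\cO_Y)$.

Now let $p=2$. Then $H^i(Y,\cO_Y)$ is the degree $ie$ part of $\ker\delta/\operatorname{im}\delta$. This can be computed one variable at a time by the K\"unneth formula. A basis is given by the monomials $x^{2a}$ with $a_0,a_1,a_2\leq s$. As $e$ is odd, $H^1$ and $H^3$ vanish. The number of basis elements of degree $2e$ is $\binom{s+1}{2}$.
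\end{proof}

\subsection{Class groups of klt singularities}

Over $\mathbb{C}$, the local class group of a rational singularity is finitely generated \cite{Fle81}. The cones over the above examples show that this fails for klt singularities in every positive characteristic.

\begin{prop}\label{class.prop}
Let $R$ be as in (\ref{weighted.say}) and $\widehat R$ its completion at the vertex. Then $\spec R$ is klt and $\cl(\widehat R)$ contains the additive group of $k$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{discrep.lem} to $\spec A\to\spec R$, with $\lambda:=\delta^{p-1}$ and $\Gamma:=0$. By \eqref{slice.eq} the divisor of $\lambda$ is zero, so $\Theta=0$. Both $(y_1\cdots y_{p-1})^{-1}$ and $x_0^{-e(p-1)}$ are mapped by $\lambda$ to nonzero constants. Hence
\[
v(\lambda)\leq\min\Bigl(\sum v(y_j),\ e(p-1)v(x_0)\Bigr)
\]
for every divisorial valuation $v$ over $\spec A$. The log discrepancy of $v$ on $\spec A$ is positive and at least $v(x_0)+\sum v(y_j)$. So it exceeds $v(\lambda)$, whether or not $v(x_0)=0$. Thus $\spec R$ is klt.

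We have $\widehat R=\ker(\delta\colon\widehat A\to\widehat A)$. The ring $\widehat A$ is factorial, $\delta^p=0$, and the image of $\delta$ lies in no prime of height one. In this situation Samuel's descent theorem \cite{Sam64}, together with Jacobson's criterion for logarithmic derivatives, gives
\[
\cl(\widehat R)\simeq\bigl\{\xi\in\widehat A:\delta^{p-1}\xi+\xi^p=0\bigr\}\big/\bigl\{\delta u/u:u\in\widehat A^*\bigr\}.
\]

Set $\xi_0:=(x_0x_1x_2)^{e-1}$. It is a $p$-th power, so $\delta\xi_0=0$. Suppose that $\xi_l$ is a monomial in the $x_i$ of degree at least $3e-3$. Choose $i$ such that $x_i^{e-1}$ divides $\xi_l$, and set
\[
\xi_{l+1}:=\xi_l^p/x_i^{(p-1)e}.
\]
This is a monomial because $e>p$. Its degree is larger than that of $\xi_l$ because $\deg\xi_l>e$. The exponent of $x_i$ in $\xi_{l+1}$ is $1$ modulo $p$, and the other exponents are divisible by $p$. Hence
\[
\delta^{p-1}\xi_{l+1}=(p-1)!\,\xi_l^p=-\xi_l^p.
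\]
It follows that, for $c\in k$, the series $\xi(c):=\sum_lc^{p^l}\xi_l$ satisfies $\delta^{p-1}\xi(c)+\xi(c)^p=0$. The map $c\mapsto\xi(c)$ is additive.

Every $\delta u/u$ lies in the ideal generated by the $x_i^{e+1}$ and the $y_j^2$. For $c\neq 0$ the series $\xi(c)$ does not, since it contains the monomial $\xi_0$. So $k\to\cl(\widehat R)$ is injective.
\end{proof}

\end{document}
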